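\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Jf}{J^{\mathrm{fake}}}
\newcommand{\Ja}{J^{\mathrm{amb}}}
\newcommand{\Ji}{J^{\mathrm{int}}}
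\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title[Classification of logarithmic coefficient spaces]{Classification of the logarithmic coefficient spaces of $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A$-hypergeometric systems; indicial ideals; Frobenius's method; face rings.}
\subjclass[2020]{Primary: 33C70; Secondary: 13F55}

\begin{document}

\begin{abstract}
Okuyama and Saito proved that the leading logarithmic coefficients of $A$-hypergeometric series at a fake exponent form the solution space of an explicit homogeneous colon ideal. We complete this description to a classification. Up to a rational linear substitution, the coefficient spaces are exactly the finite-dimensional spaces of polynomials that are graded, defined over $\Q$, and stable under differentiation.

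We next determine how many rows $A$ must have. Every such space of degree at most $k$, in any number of variables, occurs for a Veronese matrix with $2k+1$ rows. For $k\ge2$, the number $2k+1$ is optimal among all homogeneous matrices.

Finally, we classify the triples formed by the local fake indicial ideal, the local indicial ideal, and the annihilator of the coefficients obtained by intrinsic perturbation. Every possible triple occurs for a normal matrix.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the polynomials in $\log x$ that appear as leading coefficients of $A$-hypergeometric series at one exponent. Okuyama and Saito \cite{OS3} computed the space of these polynomials for a given system. We determine which spaces arise as the system varies, how many parameters are needed to obtain all spaces of a given degree, and which subspaces can be the output of Frobenius's method.

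We first fix notation. Let $A=(a_1,\dots,a_n)$ be a $d\times n$ integer matrix of rank $d$, and put $L=\Ker_\Z(A)$. We always assume that $A$ is homogeneous, that is, some linear form takes the value $1$ on every column. For $\beta\in\C^d$, the left ideal $H_A(\beta)$ of the Weyl algebra is generated by
\[
\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad
\sum_{j=1}^n a_{ij}\theta_j-\beta_i\quad(i=1,\dots,d),
\]
where $\theta_j=x_j\partial_j$ and $u_\pm$ are the positive and negative parts of $u$. Scaling $A$ and $\beta$ together does not change this ideal, so we also allow rational entries in $A$. We call $A$ \emph{normal} if $\N A=\Z A\cap\R_{\ge0}A$. A \emph{Veronese matrix} has as its columns all vectors of $\N^d$ with a fixed positive coordinate sum. A weight $w\in\R^n$ is \emph{generic} if $w\cdot u\ne0$ for all nonzero $u\in L$. For a generic weight $w$ and a fake exponent $v$, the \emph{coefficient space} $C_v$ consists of the polynomials $r_0$ for which $H_A(\beta)$ has a solution
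\[
\sum_{u\in L,\ w\cdot u\ge0}x^{v+u}\,r_u(\log x),\qquad r_u\in\C[y_1,\dots,y_n].
\]

Series solutions of $H_A(\beta)$ go back to Gel'fand, Zelevinsky, and Kapranov \cite{GZK}, and their relation to indicial ideals is developed in \cite{SST}. Saito \cite{Sa} and Okuyama and Saito \cite{OS2} constructed logarithmic solutions by moving $v$ inside $v+\C\otimes L$. This is called intrinsic perturbation. The main results of \cite{OS3} express the annihilator of $C_v$ as a colon ideal, identify it with the component of the indicial ideal at $v$, and obtain all of $C_v$ by ambient perturbation, in which $v$ moves in $\C^n$.

Since then, Okuyama \cite{Ok} has extended the finite coefficient system of \cite{OS3} to inhomogeneous matrices, and Nagamine \cite{Nag} has studied the Hilbert series of the local fake indicial ideal through Stanley--Reisner rings. Nakano \cite{N1} answered \cite[Question~7.3]{OS3} by showing that intrinsic perturbation can miss part of $C_v$. He also showed that the missing part has unbounded dimension in lattice rank two \cite{N1,N2}.

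Our first result is the classification of the spaces $C_v$. The colon formula implies that $C_v$ is finite-dimensional, graded, defined over $\Q$, and stable under differentiation. We prove that every space with these four properties is a coefficient space, up to a rational linear substitution. Equivalently, the local rings of indicial ideals are exactly the standard graded Artinian $\C$-algebras defined over $\Q$.

Our second result gives the optimal number of rows. If the polynomials in the space have degree at most $k$, then $A$ can be taken to be a Veronese matrix with $2k+1$ rows, and $\beta$ to be one of its columns. This bound depends neither on the dimension of the space nor on its number of variables. For every $k\ge2$ there is a space of degree $k$ that occurs for no homogeneous matrix with at most $2k$ rows. Both results are contained in Theorem~\ref{thm:main}.

Our last result concerns the comparison of the two perturbation methods. At a fake exponent there are three nested ideals
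\[
\Jf\subset\Ja\subset\Ji,
\]
given by the fake indicial ideal, the indicial ideal, and intrinsic perturbation. The first is primary to the origin and generated by products of linear forms. Theorem~\ref{thm:triple} shows that, for homogeneous ideals over $\Q$, there is no other constraint, even when $A$ is normal. This determines all the ways in which intrinsic perturbation can fail at a fake exponent. In particular, it can give only the coefficient $0$ while $C_v$ is any prescribed coefficient space. Unlike the examples of \cite{N1,N2}, our construction does not keep the lattice rank small.

The proofs pass through piecewise polynomial functions on fans and use several known ideas. Lemma~\ref{lem:descent} is a weak form of Brion's push-forward \cite{Br}. Lemma~\ref{lem:selection} takes the viewpoint of group relaxations of integer programs, as in \cite{HT}. The upper bound uses the neighborliness of cyclic polytopes and Bow's device from plane statics, in which a crossing of two bars is made into a joint. The lower bound uses the argument for the linear van Kampen--Flores theorem. A related realization theorem, for Poincar\'e duality algebras and multi-fans, is due to Ayzenberg and Masuda \cite{AM}.

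The sections are arranged as follows. In \S\ref{sec:face}, we prove three lemmas on face rings and point sets. In \S\ref{sec:ideals}, we recall the three local ideals. In \S\ref{sec:selection}, we construct fake exponents with prescribed negative supports. We classify coefficient spaces in \S\ref{sec:main} and triples of ideals in \S\ref{sec:triple}. Two examples and a question are given in \S\ref{sec:examples}.

\section{Face rings and finite point sets}
\label{sec:face}

In this section, we collect the algebraic tools. All cones and all piecewise polynomial functions are defined over $\Q$.

\subsection{Regular complexes}

Let $\Gamma$ be a simplicial complex on a finite index set. An index need not be a vertex. We put
\[
t^\sigma=\prod_{j\in\sigma}t_j,\qquad
I_\Gamma=\langle t^\sigma\mid\sigma\notin\Gamma\rangle,\qquad
\Q[\Gamma]=\Q[t]/I_\Gamma .
\]
When a vector $a_j\in\Q^d$ is attached to each index, $U$ denotes the ideal of $\Q[t]$ generated by the $d$ coordinates of $\sum_jt_ja_j$.

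\begin{definition}
We call $\Gamma$ a \emph{regular complex} in $\Q^d$ if some rational linear form $\deg$ is positive on all $a_j$, and there are real numbers $w_j$ and real linear forms $\pi_\sigma$ $(\sigma\in\Gamma)$ such that
\begin{equation}\label{eq:regular}
w_j-\pi_\sigma(a_j)=0\quad(j\in\sigma),\qquad
w_j-\pi_\sigma(a_j)>0\quad(j\notin\sigma).
\end{equation}
\end{definition}

The forms $\pi_\sigma-\pi_{\sigma\setminus\{j\}}$ show that the vectors of a face are linearly independent. Hence \eqref{eq:regular} remains solvable after a small change of the $a_j$ and $w_j$. Regularity is also preserved if we rescale the vectors by positive numbers, or append vectors of positive degree as non-vertices with large weights. Regular complexes are precisely the subcomplexes of regular triangulations of pointed configurations; see \cite{DRS}.

The cones spanned by the faces of a regular complex form a simplicial fan, whose support we denote by $|\Gamma|$. For any simplicial fan, the face ring is the ring of continuous functions on the support that are polynomial on each cone \cite{Bi}. The functions $t_j$ are determined by $\xi=\sum_jt_j(\xi)a_j$, and $U$ is generated by the restrictions of linear forms. Restriction to a subcomplex is surjective.

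\subsection{Refinements}

\begin{lemma}\label{lem:refine}
Let $\Gamma_0$ be a regular complex, and let $C_1,\dots,C_q$ be cones, each generated by finitely many vectors of positive degree. Assume that $C_i\cap\sigma$ is a face of $\sigma$ for every $i$ and every cone $\sigma$ of $\Gamma_0$. Then there is a regular complex with support $|\Gamma_0|\cup\bigcup_iC_i$ which contains every cone of $\Gamma_0$ and in which each $C_i$ is a union of cones.
\end{lemma}

\begin{proof}
Append the generators of the $C_i$ with large weights, and perturb all weights. This gives a regular triangulation $\Sigma\supset\Gamma_0$ of a convex cone containing all $C_i$. Let $\psi_0$ be a convex function whose domains of linearity are the maximal cones of $\Sigma$. For $\xi\in\sigma\in\Sigma$, put
\[
\psi_i(\xi)=\max\{\deg\xi'\mid \xi'\in C_i\cap\sigma,\ \xi-\xi'\in\sigma\}.
\]
This does not depend on $\sigma$, because $\xi'$ and $\xi-\xi'$ lie in the smallest face containing $\xi$. The function $\psi_i$ is concave and piecewise linear on each cone of $\Sigma$. By the assumption, it is linear on each cone of $\Gamma_0$. Moreover $\psi_i\le\deg$, with equality exactly on $C_i$.

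For large $\lambda$, the function $\lambda\psi_0-\sum_{i\ge1}\psi_i$ is convex, and strictly so across the walls of $\Sigma$. It defines a regular subdivision which refines $\Sigma$ and leaves the cones of $\Gamma_0$ undivided. Each $\psi_i$ is linear on each cell. Hence $C_i$, being the zero set of $\deg-\psi_i\ge0$, is a union of cells. A small generic change of the heights on the rays gives a regular triangulation refining this subdivision without new rays. It leaves simplicial cells undivided. Take its subcomplex with the required support.
\end{proof}

\begin{lemma}\label{lem:descent}
Realize an arbitrary simplicial complex $\Gamma$ as the fan of coordinate orthants $\R_{\ge0}^\sigma$, $\sigma\in\Gamma$. Let $\mathcal P$ be the ring of continuous functions on its support that are polynomial on the cones of some subdivision. Then $J\mathcal P\cap\Q[\Gamma]=J$ for every ideal $J\subset\Q[\Gamma]$.
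\end{lemma}

\begin{proof}
Finitely many elements of $\mathcal P$ become polynomial on cones after cutting by finitely many hyperplanes. To make a simplicial fan compatible with a hyperplane, take in turn the two-dimensional cones whose generators lie strictly on opposite sides, and perform a stellar subdivision along their rays in the hyperplane. No new cone of this kind is created. It therefore suffices to show, for one such subdivision $\Sigma'$ of a simplicial fan $\Sigma$, that $\Q[\Sigma]$ is a direct summand of the $\Q[\Sigma]$-module $\Q[\Sigma']$.

After rescaling, the new ray is spanned by $a_1+a_2$. Put $g=\min(t_1,t_2)$. The coordinate functions of $\Sigma'$ are $g$, $t_1-g$, $t_2-g$, and the remaining $t_j$. Since $(t_1-g)(t_2-g)=0$, we have $\Q[\Sigma']=\Q[\Sigma]+g\,\Q[\Sigma]$. Suppose that $f$ and $gf$ both lie in $\Q[\Sigma]$. On a cone containing $a_1$ and $a_2$, we get $t_1f=t_2f$ as polynomials, so $f=0$ there. On all other cones $g=0$. Thus $gf=0$, and the sum is direct.
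\end{proof}

\subsection{Linear sections of point sets}

From now on, $S=\Q[s_1,\dots,s_m]$ with $m\ge1$, and $\fm=\langle s_1,\dots,s_m\rangle$. For a set $X$ of nonzero vectors, $I(X)$ is the ideal generated by the forms vanishing on $X$. For $m'\ge m$, we regard $\Q^m$ as $\Q^m\times0\subset\Q^{m'}$.

\begin{lemma}\label{lem:points}
Let $\fa\subset S$ be a proper homogeneous ideal, and let $k\ge0$. There are $m'\ge m$ and a nonempty finite set $X\subset\Q^{m'}\setminus\{0\}$ such that the restriction of $I(X)$ to $\Q^m$ contains $\fa$ and agrees with $\fa$ in degrees at most $k$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be nonzero homogeneous generators of $\fa$, of degrees $e_i\ge1$. With new variables $\alpha_i,\alpha_i'$, put
\[
\fp=\langle \alpha_i'\alpha_i^{e_i-1}-f_i\mid i=1,\dots,r\rangle\subset S[\alpha,\alpha'].
\]
This homogeneous ideal restricts to $\fa$.

If $R$ is a domain and $0\ne f\in R$, then $\alpha$ is a prime element of $R[\alpha,\alpha']$ not dividing $\alpha'\alpha^{e-1}-f$. So $\alpha$ is a nonzerodivisor modulo this polynomial, and the quotient embeds in $R[\alpha^{\pm1}]$. By induction, $S[\alpha,\alpha']/\fp$ embeds in $S[\alpha_1^{\pm1},\dots,\alpha_r^{\pm1}]$. Hence $\fp$ is the ideal of its rational zeros. Finitely many of these zeros already cut out $\fp$ in degrees at most $k$.
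\end{proof}

\section{Negative supports and the three local ideals}
\label{sec:ideals}

In this section, we put the results of \cite{OS3} in the form used below. Fix a generic weight $w$ and $v\in\C^n$ with $Av=\beta$. For $u\in L$, let
\[
I_u=\nsupp(v+u)=\{j\mid v_j+u_j\in\Z_{<0}\}.
\]
In $\Q[t]=\Q[t_1,\dots,t_n]$, we consider $U=\langle At\rangle$ and
\[
M=\langle t^{I_u}\mid u\in L\rangle,\qquad
P=\langle t^{I_u}\mid u\in L,\ w\cdot u<0\rangle .
\]
Put $\NS=\{I_u\mid u\in L\}$ and $\cN=\NS\setminus\{I_u\mid w\cdot u<0\}$. A family $N$ with $I_0\in N\subset\cN$ is \emph{ordered} if it contains each element of $\NS$ that is a subset of one of its members \cite[Definition~3.1]{OS3}. Write
\[
K_N=\bigcap_{I\in N}I,\qquad
P_N=\langle t^{(I\cup I')\setminus K_N}\mid I\in N,\ I'\in\NS\setminus N\rangle .
\]
We define
\begin{gather*}
\Jf=U+(P:t^{I_0}),\qquad \Ja=(UM+P):t^{I_0},\\
\Ji=\bigcap_{N\text{ ordered}}\bigl((U+P_N):t^{I_0\setminus K_N}\bigr).
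\end{gather*}
For a homogeneous ideal $J$, let $J^\perp$ be the space of complex polynomials $F(y)$ with $g(\partial_y)F=0$ for all $g\in J$.

\begin{proposition}[\cite{SST,OS3}]\label{prop:known}
The vector $v$ is a fake exponent if and only if $t^{I_0}\notin P$. In that case the following hold, where $t=\theta-v$.
\begin{enumerate}[(1)]
\item The ideal $\Jf$ generates the primary component at $v$ of the fake indicial ideal.
\item The ideal $\Ja$ generates the component at $v$ of the indicial ideal, and $C_v=(\Ja)^\perp$.
\item The coefficients of $x^v$ obtained by intrinsic perturbation, for all ordered families, span $(\Ji)^\perp$.
\end{enumerate}
In particular, $\Jf\subset\Ja\subset\Ji$.
\end{proposition}

\begin{proof}
The fake indicial ideal is zero-dimensional and is generated by $A\theta-\beta$ and the operators $x^{u_-}\partial^{u_-}$ with $u\in L$, $w\cdot u<0$; see \cite[Chapter~3]{SST}. Locally at $v$, such an operator is a unit times $t^{I_u\setminus I_0}$. This gives the first assertion and (1).

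Let $M_\cN=\langle t^{I\setminus K_\cN}\mid I\in\cN\rangle$. By \cite[Theorem~4.7, Lemma~4.8, Theorem~4.9]{OS3}, assertion (2) holds for the ideal $(UM_\cN+P_\cN):t^{I_0\setminus K_\cN}$. We have
\[
t^{K_\cN}M_\cN+P=M,\qquad t^{K_\cN}M_\cN\cap P=t^{K_\cN}P_\cN .
\]
So multiplication by $t^{K_\cN}$ identifies $M_\cN/P_\cN$ with $M/P$, and that ideal equals $\Ja$. Assertion (3) is \cite[Theorem~3.2]{OS3}, pulled back from $\Q[t]/U$ to $\Q[t]$ and summed over $N$.
\end{proof}

A rational $n\times m$ matrix $B$ of rank $m$ defines a graded surjection $\phi:\Q[t]\to S$ by $t\mapsto Bs$. For a homogeneous ideal $\fa\subset S$, the chain rule gives
\begin{equation}\label{eq:subst}
\phi^{-1}(\fa)^\perp=\{F(yB)\mid F\in\fa^\perp\}.
\end{equation}

\begin{definition}
A space $W$ of complex polynomials in $m$ variables \emph{occurs for $A$} if $C_v=\{F(yB)\mid F\in W\}$ for some parameter, generic weight, fake exponent $v$, and matrix $B$ as above.
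\end{definition}

\section{Prescribing negative supports}
\label{sec:selection}

In this section, we control the ideal $P$ by adding columns to a matrix. The number of rows does not change.

\subsection{Adding columns}

Let $\Gamma$ be a regular complex on the columns of a homogeneous matrix $A$. Let $\nu_0,\dots,\nu_r\in\N^n$ have supports $\tau_0,\dots,\tau_r$, where $\tau_0\in\Gamma$ and $\tau_i\notin\Gamma$ for $i\ge1$. Let $\kappa_0,\dots,\kappa_r$ be distinct, pairwise coprime positive integers with product $\kappa$. Suppose that $\beta\in\Q^d$ satisfies
\begin{equation}\label{eq:order}
l\beta\notin\Z A\qquad(l=1,\dots,\kappa),
\end{equation}
and put
\[
p_i=(\beta+A\nu_i)/\kappa_i\qquad(i=0,\dots,r).
\]
By \eqref{eq:order}, these points differ from one another and from the columns of $A$.

\begin{lemma}\label{lem:selection}
Let $A'$ be obtained from $A$ by appending rational points of the convex hull of its columns, among them all the $p_i$. Let $v^{(i)}$ be the vector equal to $-\nu_i$ on the old columns, to $\kappa_i$ at $p_i$, and to $0$ elsewhere. There is a generic weight for which $v=v^{(0)}$ is a fake exponent of $H_{A'}(\beta)$ and
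\[
\langle t^{\tau_1},\dots,t^{\tau_r}\rangle+\langle t_j\mid j>n\rangle M\ \subset\ P\ \subset\ I_\Gamma .
\]
Here the new indices $j>n$ are non-vertices of $\Gamma$.
\end{lemma}

\begin{proof}
We have $A'v^{(i)}=\beta$ and $\nsupp(v^{(i)})=\tau_i$. Choose $w$ in \eqref{eq:regular} with entries linearly independent over $\Q$. Let $\varepsilon>0$ be smaller than all the positive numbers $w_j-\pi_\sigma(a_j)$. For a large number $\Omega$, extend $w$ to $w'$ so that
\[
w'\cdot v^{(0)}=\Omega,\qquad \Omega-\varepsilon<w'\cdot v^{(i)}<\Omega\quad(i\ge1),
\]
and so that the new columns other than the $p_i$ have weights greater than $2\Omega$. As $\Omega$ ranges over large numbers, these extensions form a nonempty open set. Thus we may keep the entries of $w'$ linearly independent over $\Q$.

For $i\ge1$, the vector $v^{(i)}-v$ has negative weight, so $t^{\tau_i}\in P$. Each new column $a_j$ is a convex combination of old ones, and its weight tends to infinity with $\Omega$. Hence $\Ker_\Z(A')$ contains a vector of negative weight whose only negative entry is the $j$-th. Adding a large multiple of it to $v+u$ shows that $t_jt^{I_u}\in P$. This proves the first inclusion.

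For the second, suppose that an integer vector $v'$ satisfies
\[
A'v'=\beta,\qquad w'\cdot v'<\Omega,\qquad \sigma:=\nsupp(v')\in\Gamma .
\]
The entries of $v'$ at the new columns are nonnegative. Let $l_i$ be the entry at $p_i$, let $l'$ be the sum of the other new entries, and put $\lambda=\sum_il_i/\kappa_i+2l'\in\kappa^{-1}\N$. In the sum
\[
w'\cdot v'-\pi_\sigma(\beta)=\sum_j\bigl(w'_j-\pi_\sigma(a_j)\bigr)v'_j,
\]
the terms with $j\le n$ are nonnegative. Therefore $\Omega+c>(\Omega-c)\lambda$, with a constant $c$ independent of $\Omega$, $\sigma$, and $v'$. For large $\Omega$ this forces $\lambda\le1$, and so $l'=0$.

Now $A'v'=\beta$ gives $\kappa(1-\lambda)\beta\in\Z A$, whence $\lambda=1$ by \eqref{eq:order}. Since the $\kappa_i$ are pairwise coprime, each $\kappa_i$ divides $l_i$. Thus $v'$ agrees with some $v^{(i)}$ on all new columns, and
\[
w'\cdot(v'-v^{(i)})=\sum_{j\le n,\ j\notin\sigma}\bigl(w_j-\pi_\sigma(a_j)\bigr)(v'_j+\nu_{ij}).
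\]
This sum is nonnegative. It is at least $\varepsilon$ if $i\ge1$, because then $\tau_i\not\subset\sigma$. In either case $w'\cdot v'\ge\Omega$, a contradiction. Hence $P\subset I_\Gamma$. In particular $t^{\tau_0}\notin P$, so $v$ is a fake exponent.
\end{proof}

\subsection{Veronese matrices}

\begin{proposition}\label{prop:veronese}
Let $\Gamma$ be a regular complex in $\Q^d$, $d\ge2$, all of whose indices are vertices, and let $\tau_0$ be a nonempty face. There are a Veronese matrix with $d$ rows, a column $\beta$ of it, a generic weight, and an integral fake exponent for which $\Ja$ is the inverse image of
\[
(U+I_\Gamma):t^{\tau_0}
\]
under a graded surjection of polynomial rings.
\end{proposition}

\begin{proof}
Rescale the vectors to degree $1$. Choose a rational simplex in the hyperplane $\deg=1$ containing them in its interior, and append its vertices as non-vertices of $\Gamma$. Call the resulting $d\times n$ matrix $A$. After a change of coordinates, the simplex is the standard one.

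Let $\tau_1,\dots,\tau_r$ be the non-faces of $\Gamma$. For $i=0,\dots,r$, choose distinct primes $\kappa_i>n$ and vectors $\nu_i\in\N^n$ with support $\tau_i$ and coordinate sum $\kappa_i-1$. Only finitely many points of the simplex violate \eqref{eq:order}, so we can choose a rational point $\beta$ of the simplex satisfying it. The points $p_i$ lie in the simplex as well.

Let $\delta$ be a common denominator of all these points, and let $A'$ consist of all points of the simplex in $\delta^{-1}\Z^d$. Then $\delta A'$ is a Veronese matrix. Since $\beta$ is a column of $A'$, we have $M=\langle1\rangle$, and Lemma~\ref{lem:selection} gives $P=I_\Gamma$. The required surjection sends the appended variables to $0$ and undoes the rescaling.
\end{proof}

\section{Classification of coefficient spaces}
\label{sec:main}

In this section, we realize a given ideal in the form $(U+I_\Gamma):t_0$. In the first two subsections we fix $k\ge1$ and a homogeneous ideal $\fa$ with $\fm^{k+1}\subset\fa\subset\fm$, and we take $X\subset\Q^{m'}$ from Lemma~\ref{lem:points}. Each point of $X$ will be encoded by a linear relation, which is then split into relations with three terms. Any $k$ of the latter involve vectors spanning at most $2k$ dimensions. This is the source of the bound.

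\subsection{A configuration in dimension $2k$}

Put $n_0=(3k+1)m'$, and divide the indices $1,\dots,n_0$ into $3k+1$ consecutive blocks of length $m'$. Define
\[
\iota:\Q^{m'}\to\Q^{n_0},\qquad \iota(s)=(c_0s,\dots,c_{3k}s),\qquad c_r=(-1)^r\tbinom{3k}{r}.
\]
Let $E=(\Q^{n_0}/\im\iota)\oplus\Q^X$. Let $a_p\in E$ be the class of the $p$-th unit vector, and let $\epsilon_z$ $(z\in X)$ be the basis of $\Q^X$. Any $3k$ of the $a_p$ are linearly independent. Put
\[
g_{z,p}=\epsilon_z+\sum_{q\le p}\iota(z)_q\,a_q\qquad(z\in X,\ 1\le p\le n_0),
\]
and let $g_{z,0}$ be another name for $g_{z,n_0}=\epsilon_z$. We use the indexed families
\[
\cV_0=\{a_p\}_p,\qquad \cV_z=\cV_0\cup\{g_{z,p}\}_p,\qquad \cV=\bigcup_{z\in X}\cV_z .
\]
Let $V\subset\cV_0$ consist of the first $m$ vectors of each block. Let $\Gamma_V$ be the complex of all subsets of $V$ with at most $k$ elements.

Let $\rho_{z,p}\in\Q^{\cV}$ be the coefficient vector of the relation
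\[
g_{z,p-1}+\iota(z)_p\,a_p-g_{z,p}=0 .
\]
Then
\begin{equation}\label{eq:telescope}
\sum_{p=1}^{n_0}\rho_{z,p}=\iota(z)\in\Q^{\cV_0}\subset\Q^\cV .
\end{equation}
A \emph{cluster} is a subfamily $Z=\{g_{z,p-1},a_p,g_{z,p}\mid p\in I\}$, where $z\in X$ and $|I|=k$. It has at most $3k$ members, and its span is generated by $2k$ of them. For any subfamily $Z\subset\cV$, let $Y(Z)$ be the union of the cones generated by at most $k$ members of $Z$.

Consider a cone generated by at most $k$ members of $\cV$. Its points with zero component in $\R^X$ are combinations of the $a_p$ among its generators. Hence it meets each cone of $\Gamma_V$ in a face of the latter. For the same reason,
\begin{equation}\label{eq:overlap}
Y(\cV_z)\cap Y(\cV_{z'})=Y(\cV_0)\qquad(z\ne z').
\end{equation}

We now project to $\Q^{2k}$. A finite difference of order $3k$ annihilates polynomials of degree less than $2k$. So there is a linear map $E\to\Q^{2k}$ with
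\[
a_p\longmapsto(1,p,\dots,p^{2k-1}).
\]
Choose the images of the $\epsilon_z$ so that all members of $\cV$ have positive first coordinate. Under this map $\Gamma_V$ is regular with weights $p^{2k}$, since the monic polynomial $(p^2+1)^{k-|\sigma|}\prod_{q\in\sigma}(p-q)^2$ provides \eqref{eq:regular}.

Both properties survive a small perturbation of the map. We may therefore assume that it is injective on the span of any $2k$ members of $\cV$. It is then injective on $Y(\cV)$ and on the span of each cluster. From now on we regard $\cV$ and $Y(\cV)$ as lying in $\R^{2k}$.

By Lemma~\ref{lem:refine}, there is a regular complex $\Delta\supset\Gamma_V$ whose support is the cone generated by $\cV$, and in which every cone generated by at most $k$ members of $\cV$ is a union of cones. For a cluster $Z$, let $\Delta_Z$ be the subcomplex with support $Y(Z)$. Define a graded surjection
\[
\phi:\Q[t_p\mid a_p\in V]\longrightarrow S,\qquad \phi(f)=(f\circ\iota)|_{\Q^m}.
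\]

\begin{lemma}\label{lem:extension}
Let $f$ be a form with $\phi(f)\in\fa$. Then the function $f$ on $|\Gamma_V|$ extends to a homogeneous element $\tilde f\in\Q[\Delta]$ whose restriction to $\Delta_Z$ lies in $U\Q[\Delta_Z]$ for every cluster $Z$.
\end{lemma}

\begin{proof}
Choose a form $f_1\in I(X)$ restricting to $\phi(f)$. Evaluate $f_1-\phi(f)$ at the variables of the first block, and add the result to $f$. This gives a form $f'$ in $t_1,\dots,t_{n_0}$ which restricts to $f$ and satisfies $f'\circ\iota=f_1$. We regard $f'$ as a function on $Y(\cV_0)$.

Fix $z\in X$. Since $f'(\iota(z))=0$, the form $f'$ is a combination of linear forms $\lambda=\sum_p\lambda_pt_p$ vanishing at $\iota(z)$. To such a $\lambda$ we attach the values
\begin{equation}\label{eq:values}
a_p\longmapsto\lambda_p,\qquad g_{z,p}\longmapsto\sum_{q\le p}\iota(z)_q\lambda_q .
\end{equation}
We claim that on any $3k$ members of $\cV_z$ these are the values of a linear form on $E$. Choose a block containing none of their indices $p$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ vanishes on $\im\iota$ and $\lambda''$ is supported in that block. The values attached to $\lambda'$ are those of a linear form on $E$. The values attached to $\lambda''$ vanish for $p$ outside the block, because $\lambda''(\iota(z))=0$. This proves the claim.

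Two of the cones making up $Y(\cV_z)$ involve at most $2k$ members. Thus \eqref{eq:values} extends $\lambda$ to a well-defined function on $Y(\cV_z)$, linear on each of these cones. On $Y(Z)$, for a cluster $Z\subset\cV_z$, this function is the restriction of a linear form on $E$. By injectivity on the span of $Z$, it is also the restriction of a linear form on $\Q^{2k}$.

In the expression of $f'$, extend each $\lambda$ in this way, and extend its coefficient to any homogeneous element of $\Q[\Delta]$. We obtain an extension of $f'$ to $Y(\cV_z)$ with the required property for the clusters in $\cV_z$. By \eqref{eq:overlap}, the extensions for different $z$ glue. Finally, extend the result to $\Delta$.
\end{proof}

\subsection{A complex in dimension $2k+1$}

Let $h$ be the last coordinate of $\Q^{2k+1}$, and identify $\Q^{2k}$ with $\{h=0\}$. Put
\[
a_0=(0,1),\qquad a_Z=(b_Z,-1)\quad(Z\text{ a cluster}),
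\]
where the $b_Z\in\Q^{2k}$ are general vectors with first coordinate greater than $1$. The sum of the first and last coordinates is positive on all our vectors. Let $\Gamma_0$ be the join of $a_0$ with $\Gamma_V$; it is regular because $h(a_0)\ne0$. Let $\Sigma_Z$ be the join of $a_Z$ with $\Delta_Z$.

The section of $|\Sigma_Z|$ by $h=-1$ is $b_Z+Y(Z)$. Translates $b_Z+\sigma$ and $b_{Z'}+\sigma'$ of two cones can meet only if $b_Z-b_{Z'}$ lies in the sum of their spans. For $Z\ne Z'$ and general $b_Z$, this requires both cones to have dimension $k$ and complementary spans. Hence two sections meet in finitely many points, and by generality no third section passes through these points. We call them \emph{crossings}. A crossing $\xi$ lies in the relative interiors of a maximal cone of $\Sigma_Z$ and a maximal cone of $\Sigma_{Z'}$, and the spans of these two cones meet in the line $\R\xi$.

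Let $\Sigma_Z'$ be obtained from $\Sigma_Z$ by stellar subdivisions at its crossings. Apply Lemma~\ref{lem:refine} to $\Gamma_0$ and the cones of $\Delta$ and of all $\Sigma'_Z$. Its hypothesis holds, because each of these cones lies in $\{h\le0\}$ and meets $\{h=0\}$ in a cone of $\Delta$. We obtain a regular complex $\Gamma$ in $\Q^{2k+1}$, indexed by its vertices, with
\[
|\Gamma|=|\Gamma_0|\cup|\Delta|\cup\bigcup_Z|\Sigma_Z| .
\]
The closed star of $a_0$ in $\Gamma$ is $\Gamma_0$. We extend $\phi$ by sending the variables of all vertices outside $V$ to $0$.

\begin{proposition}\label{prop:colon}
For this complex, $(U+I_\Gamma):t_0=\phi^{-1}(\fa)$.
\end{proposition}

\begin{proof}
In $\Q[\Gamma]$ we have $t_0^2=t_0h$, and $t_0t_j=0$ for every vertex $j$ outside $\Gamma_0$. So both ideals contain the variables outside $V$. Let $f$ be a form of degree $e$ in the variables of $V$. We must show that $t_0f\in U\Q[\Gamma]$ if and only if $\phi(f)\in\fa$.

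Suppose that $\phi(f)\in\fa$. We may assume $e\ge1$. It suffices to find a map $\gamma$ from $|\Gamma|$ to the dual of $\R^{2k+1}$, with components in $\Q[\Gamma]$, such that
\begin{equation}\label{eq:gamma}
\langle\gamma(\xi),\xi\rangle=(t_0f)(\xi).
\end{equation}
Take $\tilde f$ from Lemma~\ref{lem:extension}. On $Y(Z)$ we can write $\tilde f(\eta)=\langle\omega_Z(\eta),\eta\rangle$, where $\omega_Z$ is covector-valued with components in $\Q[\Delta_Z]$ of degree $e-1$. Extend the covector $\omega_Z(\eta)$ to $\R^{2k+1}$ so that it vanishes on $a_Z$. Define
\begin{align*}
\gamma(\eta)&=\tilde f(\eta)\,h&&\text{on }|\Delta|,\\
\gamma(\eta+\lambda a_0)&=\tilde f(\eta)\,h&&\text{on }|\Gamma_0|,\\
\gamma_Z(\eta+\lambda a_Z)&=\tilde f(\eta)\,h+\lambda\,\omega_Z(\eta)&&\text{on }|\Sigma_Z|.
\end{align*}
Their pairings with the argument are $0$, $\lambda f(\eta)$, and $0$, as required by \eqref{eq:gamma}. The definitions agree on $h=0$. They can disagree only on the rays through crossings.

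Let $\xi$ be a crossing of maximal cones $\sigma\in\Sigma_Z$ and $\sigma'\in\Sigma_{Z'}$. The covector $\gamma_Z(\xi)-\gamma_{Z'}(\xi)$ vanishes on $\xi$. Since the two spans meet in $\R\xi$, it equals $\chi-\chi'$, where $\chi$ vanishes on $\sigma$ and $\chi'$ on $\sigma'$. Let $t_\xi$ and $t'_\xi$ be the coordinate functions of the vertex $\xi$ in $\Sigma'_Z$ and $\Sigma'_{Z'}$. They vanish outside the relative interiors of $\sigma$ and $\sigma'$, and at all other crossings. Subtract $t_\xi^e\chi$ from $\gamma_Z$ and $(t'_\xi)^e\chi'$ from $\gamma_{Z'}$. This preserves \eqref{eq:gamma} and, by homogeneity, removes the disagreement on the ray through $\xi$. Doing so at every crossing gives $\gamma$.

Conversely, suppose that $t_0f\in U\Q[\Gamma]$. Since $\fm^{k+1}\subset\fa$, we may assume $e\le k$. Let $\widetilde\Gamma$ be the abstract complex whose faces are all subsets of $\cV$, the sets $\{a_0\}\cup\sigma$ with $\sigma\subset V$ and $|\sigma|\le k$, and the sets $\{a_Z\}\cup\sigma$ with $\sigma\subset Z$ and $|\sigma|\le k$. The linear map sending each unit vector to the corresponding vector of $\Q^{2k+1}$ carries the orthants of $\widetilde\Gamma$ into $|\Gamma|$. Pulling back and using Lemma~\ref{lem:descent}, we obtain in $\Q[\widetilde\Gamma]$ an identity
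\begin{equation}\label{eq:abstract}
t_0f=\Bigl(t_0-\sum_Zt_Z\Bigr)G+\sum_{l=1}^{2k}\Bigl(\ell_l+\sum_Zb_{Z,l}\,t_Z\Bigr)G_l .
\end{equation}
Here $G$ and $G_l$ are forms of degree $e$. The $\ell_l$ are independent linear forms on $\Q^\cV$, whose common kernel is the space of linear relations among the members of $\cV$ in $\Q^{2k}$.

Let a bar denote the substitution of $0$ for $t_0$ and all $t_Z$. Then $\sum_l\ell_l\bar G_l=0$ in the polynomial ring on $\cV$. Since the $\ell_l$ form a regular sequence, each $\bar G_l$ lies in $\langle\ell_1,\dots,\ell_{2k}\rangle$.

Next compare the terms linear in $t_Z$ in \eqref{eq:abstract}. As $e\le k$, this gives an identity in the polynomial ring on $Z$. It shows that $\bar G$ vanishes on every relation supported in $Z$. In the same way, the terms linear in $t_0$ show that $\bar G=f$ on every relation supported in $V$.

For $z\in X$, the form $\bar G(\sum_p\alpha_p\rho_{z,p})$ in the variables $\alpha_p$ therefore vanishes whenever at most $k$ of them are nonzero. Its degree is at most $k$, so it is zero. By \eqref{eq:telescope}, $\bar G\circ\iota\in I(X)$. The vectors of $\iota(\Q^m)$ are relations supported in $V$, so $\bar G\circ\iota$ restricts to $\phi(f)$ on $\Q^m$. Lemma~\ref{lem:points} now gives $\phi(f)\in\fa$.
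\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $k\ge2$, $m=2k+2$, and
\[
\fa=\langle s_1^2+\dots+s_m^2\rangle+\fm^{k+1}.
\]
If $\Ja=\phi^{-1}(\fa)$ for a fake exponent of $H_A(\beta)$ and a graded surjection $\phi$, then $d\ge2k+1$. This remains true if $\phi$ has complex coefficients.
\end{proposition}

\begin{proof}
The quadric is irreducible over $\C$. Hence $\fa$ contains no product of at most $k$ nonzero linear forms. If $I_0=\emptyset$, then $M=\langle1\rangle$ and $\Ja=U+P$. Then $\fa$ would be generated by products of linear forms, which is impossible because it contains a quadric. So we can fix $i\in I_0$. Since $\phi$ is surjective, there is a set $V$ of $2k+1$ indices $j\ne i$ with $\phi(t_j)\ne0$.

Assume that $d\le2k$. The real relations among the columns indexed by $V\cup\{i\}$ form a space of dimension at least two, so the nonzero ones form a connected set. Consider those with at least $k+1$ positive entries in $V$, and those with at least $k+1$ negative entries in $V$. These two subsets are open, disjoint, and exchanged by $u\mapsto-u$. Thus they cannot cover the connected set.

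Hence some nonzero relation $u$ has at most $k$ entries of each sign in $V$. Sign conditions define rational cones, so we may take $u\in L$. Changing its sign if necessary, we have $w\cdot u<0$. Let $\sigma=\{j\in V\mid u_j<0\}$. Then $I_u\subset I_0\cup\sigma$, so $t^\sigma t^{I_0}\in P$. Therefore $\fa$ contains $\phi(t^\sigma)$, a product of at most $k$ nonzero linear forms. This is a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $W$ be a nonzero linear space of complex polynomials in $m$ variables.
\begin{enumerate}[(1)]
\item The space $W$ occurs for some homogeneous matrix if and only if it is finite-dimensional, stable under differentiation, and spanned by homogeneous polynomials with rational coefficients.
\item Suppose that these conditions hold and that the elements of $W$ have degree at most $k$, where $k\ge1$. For every $d\ge2k+1$, the space $W$ occurs for a Veronese matrix with $d$ rows. The parameter can be taken to be a column of the matrix, and the exponent to be integral.
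\item For every $k\ge2$, some space as in \textup{(2)} occurs for no homogeneous matrix with at most $2k$ rows.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}, $C_v$ has the properties listed in (1). They pass to $W$, which is recovered from $C_v$ by a rational linear substitution.

Conversely, a space as in (2) equals $\fa^\perp$ for a homogeneous ideal $\fa$ with $\fm^{k+1}\subset\fa\subset\fm$, by Macaulay duality. Regard the complex $\Gamma$ of Proposition~\ref{prop:colon} as a regular complex in $\Q^d$, and apply Proposition~\ref{prop:veronese} to its vertex $a_0$. Then $\Ja$ is the inverse image of $\fa$ under a graded surjection. By \eqref{eq:subst}, $W$ occurs. This proves (2) and completes (1). Assertion (3) follows from Proposition~\ref{prop:lower} and \eqref{eq:subst}.
\end{proof}

\section{Fake, ambient, and intrinsic ideals}
\label{sec:triple}

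In this section, we prescribe the three local ideals simultaneously.

\subsection{Two minimal negative supports}

\begin{lemma}\label{lem:two}
Let $v$ be a fake exponent with $I_0=\{1,2\}$, $M=\langle t_1,t_2\rangle$, and $t_1+t_2\in U$. Write
\[
P=t_1P_1+t_2P_2+t_1t_2P_3,
\]
where the $P_i$ are generated by monomials in $t_3,\dots,t_n$, and put $Q_i=U+P_i$. Then
\begin{align*}
\Jf&=Q_1+Q_2+Q_3,\\
\Ja&=(Q_1:t_1)+(Q_2:t_1)+Q_3,\\
\Ji&=\bigl((Q_1+Q_2):t_1\bigr)+Q_3 .
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from $P:t_1t_2=P_1+P_2+P_3$.

The syzygies of $t_1,t_2$ are generated by $(t_2,-t_1)$. Hence $M/(UM+P)$ is the quotient of $\Q[t]/Q_1\oplus\Q[t]/Q_2$ by the submodule generated by $(t_1,t_1)$ and $Q_3\cdot(t_1,0)$. The class of $t_1t_2$ is $-(t_1,0)$. A polynomial $g$ annihilates it exactly when
\[
(g-g'-g'')t_1\in Q_1,\qquad g't_1\in Q_2
\]
for some $g'\in\Q[t]$ and $g''\in Q_3$. This is the second formula.

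Every ordered family $N$ contains $\{1\}$ and $\{2\}$. So $K_N=\emptyset$ and $P_N=\langle t^I\mid I\in\NS\setminus N\rangle\supset P$. Equality holds for the ordered family $\{I\in\NS\mid t^I\notin P\}$. Thus $\Ji=(U+P):t_1t_2$. In the domain $\Q[t]/U$ we have $t_2=-t_1$, and $t_1\ne0$ because the first coordinate is not constant on $v+L$. Cancelling $t_1$ gives $\Ji=(Q_1+Q_2+t_1Q_3):t_1$, which is the third formula.
\end{proof}

\subsection{Products of linear forms}

\begin{lemma}\label{lem:products}
Let $\ff\subset\fa\subset\fb$ be homogeneous ideals of $S$ with $\fm^{k+1}\subset\ff\subset\fm$. There is a polynomial ring $T$ over $S$ with the following property. Let $\psi:T\to S$ send the new variables to $0$, and put $G_3=\psi^{-1}(\ff)$. There are a nonempty sum $\zeta$ of distinct variables and ideals $G_1,G_2\subset G_3$ generated by products of linear forms such that
\begin{align*}
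(G_1:\zeta)+(G_2:\zeta)+G_3&=\psi^{-1}(\fa),\\
\bigl((G_1+G_2):\zeta\bigr)+G_3&=\psi^{-1}(\fb).
\end{align*}
\end{lemma}

\begin{proof}
For $\fc=\fa$ and $\fc=\fb$, Lemma~\ref{lem:points} gives a nonempty finite list of ideals $\fp_{\fc,l}$, generated by linear forms, whose intersection $\fc'$ restricts to $\fc$ in degrees at most $k$. If $\fc=S$, take instead the list consisting of the unit ideal. Padding the points with zeros, we may use one ring $S'=\Q[s_1,\dots,s_{m'}]$ for both lists.

Let $T=S'[\mu]$, with a separate variable $\mu_{\fc,l}$ for each entry of each list. Put $\zeta_\fc=\sum_l\mu_{\fc,l}$ and
\[
\zeta=\zeta_\fa,\qquad G_1=\sum_{\fc,l}\fp_{\fc,l}\,\mu_{\fc,l}T,\qquad G_2=\langle\zeta_\fa-\zeta_\fb\rangle .
\]
These ideals are homogeneous in $\mu$. For $g,g'\in S'$, we have $g\zeta_\fa+g'\zeta_\fb\in G_1$ exactly when $g\in\fa'$ and $g'\in\fb'$. So the parts of $\mu$-degree zero of $G_1:\zeta$, $G_2:\zeta$, and $(G_1+G_2):\zeta$ are $\fa'$, $0$, and $\fa'+\fb'$. The formulas follow, since $G_3$ contains all new variables and all forms of degree greater than $k$.
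\end{proof}

\subsection{Classification of triples}

\begin{theorem}\label{thm:triple}
For homogeneous ideals $\ff,\fa,\fb$ of $S$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item There are a homogeneous matrix $A$, a parameter, a generic weight, a fake exponent $v$, and a graded surjection $\phi:\Q[t]\to S$ such that
\[
\Jf=\phi^{-1}(\ff),\qquad \Ja=\phi^{-1}(\fa),\qquad \Ji=\phi^{-1}(\fb).
\]
\item There are data as in \textup{(1)} with $A$ normal and $v$ integral.
\item The ideal $\ff$ is $\fm$-primary and generated by products of linear forms, and $\ff\subset\fa\subset\fb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:known}. Assume (3). Choose $k$ with $\fm^{k+1}\subset\ff$, and apply Lemma~\ref{lem:products}. Each of $G_1,G_2,G_3$ has finitely many generators that are nonempty products of linear forms.

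We first construct a matrix and a complex. Form a list $b_1,b_2,\dots$ of linear forms in $T$ as follows. Start with $b_1=\zeta$ and $b_2=-\zeta$. Add the factors of the generators of the $G_i$, using a new index for each factor of each generator. Add $k+3$ copies of each variable of $T$ and of its negative. Finally, add one form making the sum of the list zero.

Let the rows of $A$ be a basis of the linear relations among the $b_j$. Then $A$ is homogeneous, and $t_j\mapsto b_j$ identifies $\Q[t]/U$ with $T$. If $\tau$ is the index set of a generator of $G_1$, $G_2$, or $G_3$, call
\[
\{1\}\cup\tau,\qquad\{2\}\cup\tau,\qquad\text{or}\qquad\{1,2\}\cup\tau,
\]
respectively, a forbidden set. Let $\Gamma$ consist of the sets with at most $k+2$ elements that contain no forbidden set. Note that $\{1,2\}\in\Gamma$. For $\sigma\in\Gamma$, the forms $b_j$ with $j\notin\sigma$ include every variable and its negative. So they satisfy a relation with all coefficients positive. Thus $\Gamma$ is regular, with $w=0$ in \eqref{eq:regular}.

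We next enlarge $A$ to a normal matrix. Take $b_1+b_2=0$ as the first row. Take as the second row a relation expressing $-b_2=\zeta$ as a sum of variables from the list. The other rows can be taken to be relations among $b_3,b_4,\dots$. Then
\[
a_1=(1,0,0),\qquad a_2=(1,1,0),\qquad a_j=(0,\epsilon_j,\bar a_j)\quad(j\ge3),
\]
where $\epsilon_j\in\{0,1\}$. The $\bar a_j\in\Q^{d-2}$ lie in an affine hyperplane missing the origin, and $d-2\ge2$ because of the repeated forms. After a change of coordinates, they lie in the interior of the standard simplex $D$. Append the vertices of the prism
\[
\Pi=\{0\}\times[0,R]\times D
\]
as non-vertices of $\Gamma$, where the integer $R$ is fixed below. Write $A$ again for the resulting matrix and $n$ for its number of columns.

Put $\tau_0=\{1,2\}$, $\nu_0=(1,1,0,\dots,0)$, and $\kappa_0=1$. Let $\tau_1,\dots,\tau_r$ be the non-faces of $\Gamma$ that meet $\{1,2\}$. Each contains an index $j\ge3$. For $i\ge1$, choose distinct primes $\kappa_i>n$ and vectors $\nu_i\in\N^n$ with support $\tau_i$ such that
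\[
\nu_{i1}+\nu_{i2}=2,\qquad \sum_{j\ge3}\nu_{ij}=\kappa_i-1 .
\]
These choices do not depend on $R$, so we may put $R=\kappa+2$, where $\kappa=\prod_i\kappa_i$.

Let $\beta=(-2,c,\bar\beta)$. Here $\bar\beta$ is a rational point of $D$, chosen outside a finite set so that \eqref{eq:order} holds. The integer $c$, with $0\le c<\kappa$, is chosen by the Chinese remainder theorem so that every $p_i=(\beta+A\nu_i)/\kappa_i$ has an integral second coordinate. The point $p_i$ is a convex combination of $(0,c+\nu_{i2},\bar\beta)$ and the $a_j$ with $j\ge3$. Hence it lies in $\Pi$.

For a common denominator $\delta$, let $A'$ consist of $a_1$, $a_2$, and all points of
\[
\Pi\cap\bigl(\{0\}\times\Z\times\delta^{-1}\Z^{d-2}\bigr).
\]
This matrix is normal. Indeed, let $(l_1,l_2,\xi)\in\Z A'\cap\R_{\ge0}A'$. Then $l_1\in\N$, the vector $\xi$ is a sum of some number $l$ of points of $D\cap\delta^{-1}\Z^{d-2}$, and $l_2$ is an integer with $0\le l_2\le l_1+lR$. So the given vector is a sum of $l_1+l$ columns.

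It remains to compute the ideals for $A'$ at the fake exponent $v$ given by Lemma~\ref{lem:selection}. We have $I_0=\{1,2\}$ and $t_1+t_2\in U$. Every solution of $A'v'=\beta$ has $v'_1+v'_2=-2$, while $\beta+2a_1$ and $\beta+2a_2$ are columns of $A'$. Hence $M=\langle t_1,t_2\rangle$, and the lemma gives $P=M\cap I_\Gamma$.

In Lemma~\ref{lem:two}, we can therefore take $P_i$ to be generated by all appended variables, by the monomials $t^\tau$ belonging to the generators of $G_i$, and by monomials arising from sets with more than $k+2$ elements. The last have degree at least $k+2$ for $i=1,2$, and at least $k+1$ for $i=3$. The quotient of $\Q[t]$ by $U$ and the appended variables is $T$. In this quotient, $Q_3$ becomes $G_3$, and $Q_1,Q_2$ agree with $G_1,G_2$ in degrees at most $k+1$.

Let $\phi$ be the composite $\Q[t]\to T\to S$. Lemmas~\ref{lem:two} and~\ref{lem:products} give the three equalities of (1) in degrees at most $k$. In higher degrees, all the ideals concerned contain every form. This proves (2).
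\end{proof}

\section{Examples}
\label{sec:examples}

The first example applies Theorem~\ref{thm:main}. The second shows the mechanism of \S\ref{sec:triple} in a small case.

\begin{example}
Let $F\ne0$ be a form of degree $k\ge1$ with rational coefficients, in any number of variables. The span of $F$ and all its derivatives occurs for a Veronese matrix with $2k+1$ rows. Thus five rows suffice for every quadratic form, and seven for every cubic form.

For another instance, let $F=\sum_{i=1}^{10}y_{3+i}F_i$, where $F_1,\dots,F_{10}$ are the cubic monomials in $y_1,y_2,y_3$. This is Stanley's Gorenstein example with Hilbert function $(1,13,12,13,1)$ \cite{St}. So the numbers of independent leading coefficients of each logarithmic degree need not form a unimodal sequence, even for a Veronese matrix with nine rows.
\end{example}

\begin{example}
Consider the normal matrix of the cubic scroll, with
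\[
A=\begin{pmatrix}1&1&0&0&0\\0&0&1&1&1\\0&1&0&1&2\end{pmatrix},\quad
w=(0,1,0,0,\sqrt2),\quad v=(-1,-1,0,\tfrac12,0)
\]
and $\beta=Av$. The lattice $L$ consists of the vectors $u=(p,-p,q-p,p-2q,q)$ with $p,q\in\Z$, and $w\cdot u=\sqrt2\,q-p$. Every $I_u$ meets $\{1,2\}$. The values $(p,q)=(-1,0)$ and $(1,1)$ give the supports $\{1\}$ and $\{2\}$. Hence $M=\langle t_1,t_2\rangle$.

If $w\cdot u<0$, then $I_u\supset\{1,5\}$ for $p\le0$ and $I_u\supset\{2,3\}$ for $p\ge0$. Equality holds at $(-1,-1)$ and $(1,0)$, respectively. Thus $P=\langle t_1t_5,t_2t_3\rangle$. In $\Q[t]/U=\Q[p,q]$, Lemma~\ref{lem:two} gives
\[
\Ja/U=\langle q\rangle+\langle q-p\rangle=\langle p,q\rangle,\qquad
\Ji/U=\langle p,q\rangle:p=\langle1\rangle .
\]
So $C_v=\C$, but no intrinsic perturbation at $v$ has a nonzero coefficient of $x^v$. Compare the five-column example of Nakano \cite{N1}.
\end{example}

Theorem~\ref{thm:main} gives the optimal number of rows for one ideal. We have no corresponding bound for Theorem~\ref{thm:triple}.

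\begin{question}
Can every pair $\fa\subset\fb$ of homogeneous ideals containing $\fm^{k+1}$ be realized as $(\Ja,\Ji)$ with a number of rows depending only on $k$?
\end{question}

\end{document}
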